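\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\U}{\mathsf{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}

\title[Anisotropic cooling of inelastic binary mixtures]{Anisotropic cooling of binary mixtures of inelastic hard spheres}
\author{Claude}
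\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the unforced, spatially homogeneous Boltzmann system for two species of inelastic hard spheres in three dimensions. The kinetic theory of granular mixtures assumes that its solutions approach a unique isotropic self-similar cooling state. We show that this assumption is false. Suppose that the mass ratio is small and that the heavy grains are large and inelastic enough. For all concentrations above an explicit threshold, outside a discrete set, an isotropic profile then coexists with profiles that are not radially symmetric. For strongly inelastic grains near the threshold, we also find an open class of initial data for which the relative mean velocity of the two species stays of order $1/t$, so that the rescaled solution never becomes isotropic. The proofs rest on a reduction to an alignment equation on the sphere.
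\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

A uniform mixture of two kinds of inelastic hard spheres in $\R^3$, left to cool without forcing, is described by the Boltzmann system
\begin{equation}\label{BE}
\partial_t f_i=\sum_{j=1}^2\nu_{ij}\,Q_{a_{ij}}(f_i,f_j),\qquad i=1,2.
\end{equation}
Here $f_i=f_i(t,v)\geq0$ is the velocity distribution of species $i$, normalized to have integral one. This species has mass $m_i>0$, diameter $d_i>0$ and number density $n_i>0$. The restitution coefficients $e_{ij}=e_{ji}\in[0,1]$ are constant, and we always assume $e_{11}<1$. The coefficients in \eqref{BE} are those of hard spheres,
\begin{equation}\label{coef}
\nu_{ij}=\frac{\pi}{4}\,n_j(d_i+d_j)^2,\qquad a_{ij}=(1+e_{ij})\frac{m_j}{m_i+m_j}.
\end{equation}
Let $\U$ be the uniform probability measure on $\Sp$, and write $u=v-w$. The collision operator has the weak form
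\[
\int\psi\,Q_a(f,g)=\iint T_a\psi(v,w)\,f(\mathrm{d}v)\,g(\mathrm{d}w),
\]
where
\begin{equation}\label{defT}
T_a\psi(v,w)=|u|\int_{\Sp}\big(\psi(v')-\psi(v)\big)\,\U(\mathrm{d}\sigma),\qquad v'=v-\frac a2u+\frac a2|u|\sigma.
\end{equation}
In terms of the contact normal $n$, the same quantity reads
\begin{equation}\label{defTn}
T_a\psi(v,w)=2\int_{\Sp}|u\cdot n|\,\big(\psi(v-a(u\cdot n)n)-\psi(v)\big)\,\U(\mathrm{d}n).
\end{equation}

System \eqref{BE} conserves the total momentum $\sum n_im_i\bar v_i$, where $\bar v_i=\int vf_i$, and dissipates the total energy. Under the self-similar scaling $f_i(t,v)=t^3G_i(tv)$ it becomes
\begin{equation}\label{profile}
\nabla_v\cdot(vG_i)=\sum_{j=1}^2\nu_{ij}\,Q_{a_{ij}}(G_i,G_j),\qquad i=1,2.
\end{equation}
By a \emph{cooling profile} we mean a pair of probability densities with finite fourth moments and zero total momentum that solves \eqref{profile} in the sense of distributions. The question addressed in this paper is whether the cooling profile is unique, and hence radially symmetric, and whether it describes all solutions of \eqref{BE} for large times.

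For a single species this is the conjecture of Ernst and Brito \cite{EB}. It was proved for Maxwell molecules by Bobylev, Cercignani and Toscani \cite{BCT}. For hard spheres, Mischler and Mouhot constructed a profile \cite{MM1} and proved that it is unique and attracting when collisions are nearly elastic \cite{MM2}. For mixtures, an isotropic scaling solution was proposed by Garz\'o and Dufty \cite{GD1} and tested by simulation in \cite{MG,DHGD}. It is the reference state from which the hydrodynamic equations of granular mixtures are derived \cite{GD2}, and the instabilities of it that have been studied are spatially inhomogeneous ones; see for instance \cite{BRM}. Santos and Dufty \cite{SD1,SD2} predicted, within the isotropic class, a regime in which very heavy grains move as fast as light ones. On the rigorous side, Rey and Tenna \cite{RT} obtained Povzner inequalities, a Cauchy theory and energy decay for inelastic mixtures. As far as we know, uniqueness and isotropy of the profile have remained open.

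We show that both fail for two species. Let species $1$ be light and species $2$ heavy, and set
\[
h=\frac{m_1}{m_2},\qquad \beta=\frac{n_2m_2^2}{n_1m_1^2},\qquad
\Lambda=\frac{8d_2^2}{(1+e_{12})(d_1+d_2)^2},\qquad D=\frac{1+e_{12}}{12}.
\]
A dilation of the velocities multiplies all $\nu_{ij}$ by a common factor, so we may assume $\nu_{21}a_{21}=2$. Then \eqref{coef} gives
\begin{equation}\label{scaled}
\nu_{21}a_{21}=2,\quad \nu_{12}a_{12}=2\beta h,\quad a_{21}=\frac{12Dh}{1+h},\quad
\nu_{22}=\beta\Lambda h(1+h),\quad \nu_{11}=\frac{4d_1^2\,\nu_{21}}{(d_1+d_2)^2}.
\end{equation}
We will take $h$ small with $\beta$, $e_{ij}$ and $d_1/d_2$ fixed. In particular $\nu_{11}$ is of order $1/h$ and $\nu_{12}$ is of order $h$. We also need the following constant, which depends only on $e_{22}$:
\begin{equation}\label{defc1}
c_1=4\int_0^1\sqrt x\,(1-x)\big(k(x)-1\big)\dd x,\qquad
k(x)=\begin{cases}\dfrac1r-\dfrac{r'^2}{3r^3},& r\geq r',\\[2mm] \dfrac{2}{3r'},& r<r',\end{cases}
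\end{equation}
where $r=\sqrt{1-a_{22}(2-a_{22})x}$ and $r'=a_{22}\sqrt x$. Finally, we put $\dist(F,\tilde F)=\|F-\tilde F\|_{H^{-3}(\R^3)}$. This distance metrizes weak convergence on any tight set of probability measures.

Our first result concerns stationary profiles.

\begin{theorem}\label{thm1}
Assume that $\Lambda c_1>2/3$, and let
\[
\beta_c=\frac{2D}{\Lambda c_1-2/3}.
\]
There is a locally finite set $\Sigma\subset(0,\infty)$ with the following property. For each $\beta\in(\beta_c,\infty)\setminus\Sigma$ there exist $h_0,\eta_0>0$ such that, for $0<h<h_0$, the mixture has
\begin{enumerate}
\item a radially symmetric cooling profile, and
\item a cooling profile with $\dist(G_2,F)\geq\eta_0$ for every radially symmetric probability measure $F$.
\end{enumerate}
The constants $h_0$ and $\eta_0$ can be kept fixed under small changes of $\beta$, $e_{ij}$ and $d_1/d_2$.
\end{theorem}

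Rotating the second profile gives a continuum of cooling profiles, and this happens on an open set of physical parameters. We show in Lemma \ref{lem:integrals} that
\begin{equation}\label{c1value}
c_1=\frac85-\frac{64\pi}{81\sqrt3}>\frac16\qquad\text{if }e_{22}=0.
\end{equation}
So the hypothesis holds whenever $e_{22}$ is small and $(1+e_{12})(1+d_1/d_2)^2\leq2$. Numerical quadrature, which is not used in the proofs, gives $c_1\approx0.14$ at $e_{22}=1/4$.

The next result shows that anisotropy is not confined to exact self-similar solutions. By a \emph{solution} of \eqref{BE} we mean a weakly continuous pair of probability measures that satisfies \eqref{BE} in the sense of distributions and whose moments of every order are locally bounded in time. Such solutions are obtained from data with finite moments by the usual truncation of the collision rate; cf.\ \cite{MMR,RT}. We start the evolution at $t=1$.

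\begin{theorem}\label{thm2}
Assume that $e_{12}$, $e_{22}$ and $d_1/d_2$ are sufficiently small. There exist $\beta_+>\beta_c$ and a function $p_*=p_*(\beta)$, comparable to $\sqrt{\beta-\beta_c}$, with the following property. For each $\beta\in(\beta_c,\beta_+)$ there are $h_0,\delta>0$ and a probability measure $g_*$ on $\Sp$ such that, for $0<h<h_0$:
\begin{enumerate}
\item There is an axially symmetric cooling profile with $p_*/2<|\int v\,(G_2-G_1)\dd v|<2p_*$.
\item Every solution of \eqref{BE} whose data at $t=1$ satisfy
\[
\int|v-\bar v_1|^4f_1<1,\qquad \int|v-\bar v_1|^4f_2<2,\qquad \dist\big(f_2(\cdot+\bar v_1),g_*\big)<\delta
\]
obeys
\[
\frac{p_*}{2t}<|\bar v_2(t)-\bar v_1(t)|<\frac{2p_*}{t}\qquad\text{for all }t\geq1.
\]
\end{enumerate}
\end{theorem}

Thus the two species keep drifting through each other on the velocity scale $1/t$ of Haff's law. We do not claim that these solutions converge to one particular profile, and our results say nothing about the conjecture for a single species.

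The mechanism is as follows. The light gas is kept cold by its own collisions, so it exerts the drag $-|v|v$ on a heavy grain. The self-similar scaling adds the force $+v$. The heavy grains therefore behave like self-propelled particles of unit speed, as in the ordered phase of \cite{SD1}. On the slow time scale $\tau=h\log t$ their directions are subject to three effects: a diffusion caused by the light grains, an alignment caused by collisions between heavy grains, and the recoil of the light gas, which opposes alignment. By \eqref{coef} the last two effects are always of the same order, since $\Lambda<8$. This is why the value of $c_1$ matters.

Alignment through inelastic collisions is known for actively driven particles \cite{GAB}, and the resulting bifurcation has been analyzed for Boltzmann models on the circle \cite{BDG,CCDW}. Reductions to a sphere under strong self-propulsion were studied in \cite{BC}, and the expansion for a heavy grain that we use is the one behind the Fokker--Planck limit of \cite{BDS}. In our setting the distribution of the light gas is not known to be unique or stable. We therefore control it through moments only, and we pass from the sphere back to the full system by a fixed point index instead of an implicit function theorem.

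The rest of the paper has two parts. Section \ref{sec:sphere} treats the reduced equation on the sphere: its coefficients are estimated in Section \ref{sec:integrals} and its small solutions are described in Section \ref{sec:small}. Section \ref{sec:mixture} treats the full system. We justify the reduction in Section \ref{sec:limit}, prove Theorem \ref{thm1} in Section \ref{sec:profile}, and prove Theorem \ref{thm2} in Section \ref{sec:drift}.

We write $M_j(F)=\int|v|^jF$ and $p(F)=\int vF$. We set $\hat v=v/|v|$, and $\hat\phi(v)=\phi(\hat v)$ for a function $\phi$ on $\Sp$. The space of spherical harmonics of degree $\ell$ is $\cY_\ell$, and $P_\ell$ is the Legendre polynomial. A function $\phi$ on $\Sp$ is identified with the measure $\phi\,\U$. Positive constants $c,C$ are independent of $h$ and locally uniform in the other parameters.

\section{Reduced equation on the sphere}\label{sec:sphere}

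In this part we study the equation that governs the directions of the heavy grains as $h\to0$. We write $T=T_{a_{22}}$, and $\nabla,\Delta$ denote the gradient and Laplacian on $\Sp$.

\begin{definition}
For a probability measure $g$ on $\Sp$ and $\phi\in C^\infty(\Sp)$, let
\[
\langle\cG(g),\phi\rangle=\int\big(D\Delta\phi-\beta\,p(g)\cdot\nabla\phi\big)\dd g
+\beta\Lambda\iint T\hat\phi(\omega,\omega_*)\,g(\mathrm{d}\omega)\,g(\mathrm{d}\omega_*).
\]
A solution of the reduced equation is a weakly continuous curve of probability measures on $\Sp$ satisfying
\begin{equation}\label{reduced}
\partial_\tau g=\cG(g)
\end{equation}
in the sense of distributions.
\end{definition}

Let $\E$ denote the expectation over independent uniform $\omega,\omega_*,\sigma\in\Sp$, with $u=\omega-\omega_*$ and $v'$ given by \eqref{defT} for $(v,w)=(\omega,\omega_*)$. Define
\begin{equation}\label{defcl}
c_\ell=\E\,|u|\big[P_\ell(\omega\cdot\hat v')+P_\ell(\omega_*\cdot\hat v')-1-P_\ell(\omega\cdot\omega_*)\big].
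\end{equation}
Clearly $|c_\ell|\leq8$, and $c_\ell$ is continuous in $e_{22}$. We check below that \eqref{defcl} agrees with \eqref{defc1} for $\ell=1$.

\begin{lemma}\label{lem:linear}
For $g=\U+y$ we have $\cG(g)=\cL y+\cB(y,y)$. The operator $\cL$ acts on $\cY_\ell$, $\ell\geq1$, as multiplication by
\begin{equation}\label{eigen}
\lambda_\ell=\beta\Big(\Lambda c_\ell-\frac23\delta_{\ell1}\Big)-D\ell(\ell+1),
\end{equation}
and the bilinear map $\cB$ satisfies, for every $s>1$,
\begin{equation}\label{bilinear}
\|\cB(y,\tilde y)\|_{H^{-s}(\Sp)}\leq C_s\big(\|y\|_{H^{1-s}(\Sp)}+\|y\|_{TV}\big)\|\tilde y\|_{TV}.
\end{equation}
In particular $\|\cB(y,\tilde y)\|_{H^{-3/2}}\leq C\|y\|_{L^2}\|\tilde y\|_{L^2}$.
\end{lemma}

\begin{proof}
The distribution $\cG(\U)$ is rotation invariant and has zero mass, so it vanishes. The operator
\[
\phi\mapsto\int\big(T\hat\phi(\cdot,\omega_*)+T\hat\phi(\omega_*,\cdot)\big)\,\U(\mathrm{d}\omega_*)
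\]
commutes with rotations, so it is a scalar on $\cY_\ell$. Evaluating it on a zonal harmonic at its pole shows that this scalar is $c_\ell$. The transport term contributes $-\beta p(y)\cdot\int\nabla\phi\dd\U$ to the linear part. Now $\int\nabla\phi\dd\U=2\int\omega\phi\dd\U$ vanishes on $\cY_\ell$ for $\ell\neq1$ and equals $\frac23\xi$ for $\phi=\xi\cdot\omega$. This gives \eqref{eigen}. The remaining part is
\[
\langle\cB(y,\tilde y),\phi\rangle=-\beta\,p(\tilde y)\cdot\int\nabla\phi\dd y+\beta\Lambda\iint T\hat\phi(\omega,\omega_*)\,y(\mathrm{d}\omega)\,\tilde y(\mathrm{d}\omega_*).
\]
Estimate \eqref{bilinear} follows from $|T\hat\phi|\leq4\|\phi\|_\infty\leq C_s\|\phi\|_{H^s}$.
\end{proof}

Let $\Sigma$ be the set of $\beta>0$ for which $\lambda_\ell=0$ for some $\ell\geq1$. Each $\ell$ contributes at most one point, and that point is at least $c\ell^2$. Hence $\Sigma$ is locally finite. If $\Lambda c_1>2/3$, then $\lambda_1$ has the sign of $\beta-\beta_c$. We denote the unstable space by
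\[
\cY_+=\bigoplus_{\ell\geq1,\ \lambda_\ell>0}\cY_\ell.
\]
It has finite dimension, and $\Pi_+$ denotes the orthogonal projection onto it.

\subsection{Collision integrals}\label{sec:integrals}

Near $\beta_c$ we will also need two quadratic coefficients. With $P_2=P_2(\omega_3)$, they are defined by
\begin{equation}\label{defb}
\beta b_1=\langle\cB(3\omega_3,3\omega_3),P_2\rangle,\qquad
\beta b_2=\langle\cB(3\omega_3,5P_2)+\cB(5P_2,3\omega_3),\omega_3\rangle .
\end{equation}
They depend continuously on $\Lambda$ and $e_{22}$, and on nothing else.

\begin{lemma}\label{lem:integrals}
Formulas \eqref{defc1} and \eqref{defcl} agree for $\ell=1$, and \eqref{c1value} holds. If $e_{12}$, $e_{22}$ and $d_1/d_2$ are sufficiently small, then $\Lambda c_1>2/3$ and
\begin{equation}\label{signs}
b_1>0,\qquad b_2<0,\qquad \lambda_\ell<0\ \text{ for all }\ell\geq2\text{ when }\beta=\beta_c.
\end{equation}
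\end{lemma}

\begin{proof}
\emph{Step 1: the first mode.} The variable $x=|u|^2/4$ is uniform on $[0,1]$, and $\omega\cdot\omega_*=1-2x$. Given $\omega$ and $\omega_*$, the point $v'$ is uniform on the sphere of radius $r'$ centered at
\[
z=\frac{\omega+\omega_*}2+\frac{1-a_{22}}2\,u,\qquad |z|=r.
\]
The mean of $|z+r'\sigma|$ over $\sigma$ is $r+r'^2/(3r)$ for $r\geq r'$, and $r'+r^2/(3r')$ for $r<r'$. Taking the gradient in $z$ shows that the mean of $\hat v'$ is $k(x)z$. Therefore
\begin{equation}\label{align}
T\hat v(\omega,\omega_*)+T\hat v(\omega_*,\omega)=2\sqrt x\,\big(k(x)-1\big)(\omega+\omega_*).
\end{equation}
Taking the scalar product with $\omega$ and averaging gives \eqref{defc1}.

From now on let $e_{22}=0$ and $\Lambda=8$. By continuity and the bound $|c_\ell|\leq8$, it suffices to prove the strict inequalities in this case. We have $r^2=1-\frac34x\geq\frac x4=r'^2$ and $k=(10r^2-1)/(9r^3)$. With $r=\cos\varphi$, $0\leq\varphi\leq\pi/3$, we get
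\[
4\sqrt x\,(1-x)\,k\dd x=\frac{64}{81\sqrt3}\big(-40r^4+54r^2-15+r^{-2}\big)\dd\varphi,\qquad 1-3x=4r^2-3.
\]
The integrals of $r^{-2},r^2,r^4,r^6$ in $\varphi$ are, respectively,
\[
\sqrt3,\qquad \frac\pi6+\frac{\sqrt3}8,\qquad \frac\pi8+\frac{7\sqrt3}{64},\qquad \frac{5\pi}{48}+\frac{3\sqrt3}{32}.
\]
Hence
\[
c_1=\frac{64}{81\sqrt3}\Big(\frac{27\sqrt3}8-\pi\Big)-\frac8{15}=\frac85-\frac{64\pi}{81\sqrt3}.
\]
This exceeds $1/6$ because $\pi<1161\sqrt3/640=3.1420\ldots$. In the same way,
\begin{equation}\label{ctilde}
\tilde c:=4\int_0^1\sqrt x\,(1-x)(1-3x)(k-1)\dd x=\frac{64}{81\sqrt3}\Big(\frac{14\pi}3-9\sqrt3\Big)+\frac{32}{105}<-\frac1{10}.
\end{equation}

\emph{Step 2: the higher modes.} At $\beta=\beta_c$ we have $2D=\beta_c(8c_1-\frac23)>\frac23\beta_c$. Thus $\lambda_\ell<8\beta_c\big(c_\ell-\ell(\ell+1)/24\big)$ for $\ell\geq2$. It is enough to show that $c_2<0$ and that $c_\ell<1/2$ for $\ell\geq3$.

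In \eqref{defcl} we have $P_\ell(\omega\cdot\hat v')\leq1$, and the last term is the classical integral
\[
-\E\,|u|P_\ell(\omega\cdot\omega_*)=\frac{4}{(2\ell-1)(2\ell+1)(2\ell+3)}\leq\frac4{315}\qquad(\ell\geq3).
\]
For the second term we use \eqref{defTn}, in which the rate and $v'$ depend on $\omega_*$ only through $\omega_*\cdot n$. Averaging $\omega_*$ about the axis $n$ replaces $P_\ell(\omega_*\cdot\hat v')$ by $P_\ell(\omega_*\cdot n)P_\ell(\hat v'\cdot n)$. The mean of $2|\omega\cdot n-s|$ over $\omega$ is $1+s^2$ for $|s|\leq1$. Therefore
\[
\E\,|u|P_\ell(\omega_*\cdot\hat v')\leq\int_0^1(1+s^2)|P_\ell(s)|\dd s.
\]
The right side equals $\frac{27}{50}-\frac1{12}<0.46$ for $\ell=3$. For $\ell\geq4$ it is at most $\frac13\sqrt{28/15}<0.46$ by the Cauchy--Schwarz inequality. So $c_\ell<1/2$ for $\ell\geq3$.

The law of $\hat v'$ is symmetric about $\hat z$. Hence for $\phi\in\cY_2$ the mean of $\phi(\hat v')$ is $k_2(x)\phi(\hat z)$, where $k_2$ is the mean of $P_2(\hat v'\cdot\hat z)$. By Jensen's inequality,
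\begin{equation}\label{k2}
0<P_2\Big(1-\frac{x}{3(4-3x)}\Big)\leq k_2(x)\leq1,\qquad\text{and so}\quad k_2(x)\geq\frac45\ \text{ for }x\leq\frac12 .
\end{equation}
Since $\omega\cdot z=1-\frac x2$ and $\omega_*\cdot z=1-\frac{3x}2$, we have
\[
P_2(\omega\cdot\hat z)+P_2(\omega_*\cdot\hat z)=\frac{8-21x+15x^2}{4-3x}>0,\qquad 1+P_2(\omega\cdot\omega_*)=2-6x+6x^2.
\]
Using $k_2\leq1$, we obtain
\[
c_2\leq\int_0^1\frac{18\sqrt x}{4-3x}\;x(1-x)(1-2x)\dd x<0.
\]
The last inequality holds because the first factor is increasing, while the second is odd about $x=1/2$ and positive on $(0,1/2)$.

\emph{Step 3: the quadratic coefficients.} In \eqref{defb} we may average over the choice of the third axis. For unit vectors $\xi,\xi',n$,
\begin{equation}\label{axis}
\int(\xi\cdot\sigma)(\xi'\cdot\sigma)P_2(n\cdot\sigma)\,\U(\mathrm{d}\sigma)=\frac{3(\xi\cdot n)(\xi'\cdot n)-\xi\cdot\xi'}{15}.
\end{equation}
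The transport parts of $b_1$ and $b_2$ are $-9\int\omega_3^2(1-\omega_3^2)\dd\U=-\frac65$ and $-5\int(1-\omega_3^2)P_2\dd\U=\frac23$. From \eqref{align}, \eqref{axis} and \eqref{ctilde},
\[
b_2=\frac23+2\Lambda\,\E\Big[2\sqrt x\,(k-1)\big(\omega\cdot\omega_*+P_2(\omega\cdot\omega_*)\big)\Big]=\frac23+16\,\tilde c<0 .
\]
Applying \eqref{axis} with $n=\hat z$ to the gain term and with $n=\omega$ to the loss term gives
\[
b_1=\frac65\Big[8\Big(\frac4{15}+\int_0^12\sqrt x\,k_2(x)\,\Xi(x)\dd x\Big)-1\Big],\qquad \Xi(x)=\frac{3-x}2-\frac2{4-3x}.
\]
The function $\Xi$ is decreasing and concave, with $\Xi(\frac12)=\frac9{20}$, $\Xi(0.72)>0$ and $\Xi(1)=-1$. By \eqref{k2}, the interval $[0,\frac12]$ contributes at least $\frac45\cdot\frac9{20}\cdot\frac{\sqrt2}3>0.16$ to the integral. On $[0.72,1]$ we have $\Xi(x)\geq-(x-0.72)/0.28$, so this interval contributes at least $-0.28$. The rest is nonnegative. Since $8(\frac4{15}-0.12)>1$, we conclude that $b_1>0$.
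\end{proof}

\subsection{Solutions near the uniform measure}\label{sec:small}

We first show that $\U$ is an isolated stationary solution, uniformly along a homotopy that will be used to compute its index.

\begin{lemma}\label{lem:isolated}
Let $\beta\notin\Sigma$. If $\eta>0$ is small enough, there is no $\theta\in[0,1]$ and no probability measure $g$ on $\Sp$ with $0<\dist(g,\U)\leq\eta$ such that
\begin{equation}\label{homotopy}
(1-\theta)\,\cG(g)+\theta\,(\U+2\Pi_+g-g)=0.
\end{equation}
\end{lemma}

\begin{proof}
Put $y=g-\U$. If $\theta=1$, then $y=2\Pi_+y$, so $y=0$. Otherwise
\[
\Big(\cL+\frac{\theta}{1-\theta}(2\Pi_+-I)\Big)y=-\cB(y,y).
\]
On $\cY_\ell$ the operator on the left has modulus $|\lambda_\ell|+\frac\theta{1-\theta}\geq c\ell^2$. Its inverse therefore gains two derivatives, uniformly in $\theta$. Since $\|y\|_{TV}\leq2$, $y$ is bounded in $H^{-5/4}$. Using \eqref{bilinear} with $s=9/4$ and then with $s=3/2$ gives $\|y\|_{H^{1/2}}\leq C$ and $\|y\|_{L^2}\leq C\|y\|_{L^2}^2$. All nonzero solutions thus lie in a compact subset of $L^2\setminus\{0\}$, on which $\dist(\U+y,\U)$ is bounded below.
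\end{proof}

Near the threshold we can describe all solutions that have stayed close to $\U$ for an infinite time.

\begin{theorem}\label{thm:ancient}
Assume $\Lambda c_1>2/3$ and \eqref{signs}. For every sufficiently small $\eta>0$ there is an interval $[\beta_-,\beta_+]$, with $\beta_c$ in its interior, on which $\lambda_\ell<0$ for $\ell\geq2$, $\kappa:=\beta^2b_1b_2/\lambda_2>0$, and the following holds. Let $g$ solve \eqref{reduced} on $(-\infty,0]$ with $\dist(g(\tau),\U)\leq\eta$, and write $p=p(g(\tau))$.
\begin{enumerate}
\item If $\beta\leq\beta_c$, then $g\equiv\U$.
\item If $\beta>\beta_c$ and $p_*=\sqrt{\lambda_1/\kappa}$, then
\[
\sup_\tau\dist(g,\U)\leq\frac\eta2,\qquad \sup_\tau|p|\leq\frac54p_*,\qquad \inf_\tau|p|\neq\frac12p_*.
\]
If moreover $g$ is stationary and $g\neq\U$, then $|p|\geq\frac34p_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\beta$ near $\beta_c$ we have $\lambda_\ell\leq-c\ell^2$ for all $\ell\geq2$. Write $y=g-\U=3p\cdot\omega+y^\perp$, and let $\Pi^\perp$ be the projection onto degrees $\ell\geq2$. Each harmonic coefficient of $y$ is bounded on $(-\infty,0]$, so
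\begin{equation}\label{duhamel}
y^\perp(\tau)=\int_0^\infty e^{s\cL}\Pi^\perp\cB(y,y)(\tau-s)\dd s .
\end{equation}
The operator $e^{s\cL}\Pi^\perp$ gains $7/4$ derivatives with norm at most $Cs^{-7/8}e^{-cs}$. Starting from the bound in $H^{-5/4}$ and using \eqref{bilinear} twice, we find that $y$ is bounded first in $H^{-1/2}$ and then in $H^{1/4}$, by a constant independent of $g$. By compactness, $\sup_\tau\|y\|_{L^2}$ is as small as we wish when $\eta$ is small.

Let $N=\sup_\tau|p|$. By \eqref{duhamel}, $\sup\|y^\perp\|_{L^2}\leq C\sup\|y\|_{L^2}^2$. Since $\dot p=\lambda_1p+p(\cB(y,y))$, it follows that
\begin{equation}\label{slave}
\|y^\perp\|_{L^2}\leq CN^2,\qquad |\dot p|\leq|\lambda_1|N+CN^2 .
\end{equation}
Put $q_p(\omega)=\frac12(3(p\cdot\omega)^2-|p|^2)$. The map $\cB$ is $O(3)$-equivariant and its values have zero mass. So \eqref{defb} gives
\[
\cB(3p\cdot\omega,3p\cdot\omega)=5\beta b_1q_p,\qquad
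p\big(\cB(3p\cdot\omega,5q_p)+\cB(5q_p,3p\cdot\omega)\big)=\beta b_2|p|^2p .
\]
Inserting the first identity in \eqref{duhamel} and using \eqref{slave}, we obtain, in $L^2$,
\[
y^\perp(\tau)=5\beta b_1\int_0^\infty e^{\lambda_2s}q_{p(\tau-s)}\dd s+O(N^3)=\frac{5\beta b_1}{|\lambda_2|}\,q_{p(\tau)}+O(N^3+|\lambda_1|N^2).
\]
The second identity and $p(q_p)=0$ then give $\dot p=\lambda_1p-\kappa|p|^2p+O(N^4+|\lambda_1|N^3)$. For $\eta$ and $|\beta-\beta_c|$ small, this implies
\begin{equation}\label{normalform}
\big|\dot p-\lambda_1p+\kappa|p|^2p\big|\leq\tfrac1{10}\kappa N^3 .
\end{equation}

Suppose $N>0$. If $\lambda_1N-\frac9{10}\kappa N^3<0$, then $|p|$ decreases at a definite rate whenever it is close to $N$. It would then exceed $N$ at earlier times, which is impossible. Hence $\frac9{10}\kappa N^2\leq\lambda_1$. With \eqref{slave} this proves (1) and the bound $N\leq\frac54p_*$. It also gives $\dist(g,\U)\leq Cp_*\leq\eta/2$ once $\beta_+$ is close enough to $\beta_c$.

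By \eqref{normalform}, at $|p|=p_*/2$ the derivative of $|p|$ is at least $\big(\frac38-\frac1{10}(\frac54)^3\big)\kappa p_*^3>0$. The same backward argument excludes $\inf|p|=p_*/2$. Finally, if $g\neq\U$ is stationary, then $N=|p|>0$, and \eqref{normalform} gives $p_*^2\leq\frac{11}{10}|p|^2$. This completes the proof.
\end{proof}

\section{Measure-valued solutions for the mixture}\label{sec:mixture}

In this part we return to \eqref{BE}, in self-similar variables centered at the mean velocity of the light gas. Given a solution, let $F_i(\tau)$ be the law of $t(v-\bar v_1(t))$ under $f_i(t)$, where $\tau=h\log t$. Then
\begin{equation}\label{frame}
p(F_1)=0,\qquad p(F_2)=t(\bar v_2-\bar v_1).
\end{equation}
For a pair $X=(F_1,F_2)$ define
\begin{gather*}
S(X)=\iint|v-w|(v-w)\,F_2(\mathrm{d}v)\,F_1(\mathrm{d}w),\\
\cA_i\psi(v)=\big(v-\beta hS(X)\big)\cdot\nabla\psi(v)+\sum_{j=1}^2\nu_{ij}\int T_{a_{ij}}\psi(v,w)\,F_j(\mathrm{d}w).
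\end{gather*}
Let $V(X)$ be the pair of distributions $\psi\mapsto\int\cA_i\psi\dd F_i$. From \eqref{defT},
\begin{equation}\label{lowmoments}
T_av=-\frac a2|u|u,\qquad T_a|v|^2=|u|\Big(\frac{a^2}2|u|^2-a\,v\cdot u\Big).
\end{equation}
With \eqref{scaled} this gives $t^2\frac{\mathrm{d}}{\mathrm{d}t}\bar v_1=\beta hS$, and \eqref{BE} becomes
\begin{equation}\label{slow}
\partial_\tau X=h^{-1}V(X).
\end{equation}
It also gives $\int\cA_1v\dd F_1=0$ whenever $p(F_1)=0$.

We work in the convex set
\[
K=\big\{X:\ F_1,F_2\text{ probability measures},\ p(F_1)=0,\ M_2(F_1)\leq1,\ hM_4(F_1)+M_4(F_2)\leq R\big\}.
\]
By a cutoff argument, an equation for curves in $K$ that holds in distributions also holds for all $C^3$ test functions with $|\psi|+|v||\nabla\psi|\leq C(1+|v|^2)$. The constant $R$ is fixed by the next lemma, which uses a Povzner inequality in the spirit of \cite{GPV}.

\begin{lemma}\label{lem:moments}
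There is $R\geq3$ such that, for all small $h$ and all $X\in K$,
\begin{equation}\label{energy}
h^{-1}\int\cA_1|v|^2\dd F_1\leq C-ch^{-2}M_3(F_1).
\end{equation}
In particular the left side is negative if $M_2(F_1)=1$. If $X\in K$ has finite fifth moments and $hM_4(F_1)+M_4(F_2)=R$, then
\begin{equation}\label{fourth}
h\int\cA_1|v|^4\dd F_1+\int\cA_2|v|^4\dd F_2<0 .
\end{equation}
\end{lemma}

\begin{proof}
We use $\big|T_a|v|^j\big|\leq C(|v|^{j+1}+|w|^{j+1})$ for the terms carrying $\nu_{12}$ or $\nu_{22}$, both of which are $O(h)$. By \eqref{lowmoments}, symmetrization and Jensen's inequality,
\[
\iint T_{a_{11}}|v|^2\dd F_1\dd F_1=-\frac{1-e_{11}^2}8\iint|u|^3\dd F_1\dd F_1\leq-\frac{1-e_{11}^2}8M_3(F_1).
\]
Hence
\[
\int\cA_1|v|^2\dd F_1\leq2M_3(F_1)^{2/3}-ch^{-1}M_3(F_1)+Ch\big(M_3(F_1)+M_3(F_2)\big).
\]
For any fixed $R$, Young's inequality now gives \eqref{energy}.

The function $\Theta(v,w)=T_{a_{11}}|\cdot|^4(v,w)+T_{a_{11}}|\cdot|^4(w,v)$ is symmetric, locally Lipschitz and homogeneous of degree five. For $w=0$, the outgoing velocities $v'$ and $w'=v-v'$ satisfy $|v'|^2+|w'|^2\leq|v|^2$. So $|v'|^4+|w'|^4\leq|v|^4-2|v'|^2|w'|^2$, and $\Theta(v,0)\leq-c|v|^5$. It follows that
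\[
\Theta(v,w)\leq-c(|v|^5+|w|^5)+C(|v|^4|w|+|v||w|^4).
\]
Since $|v'-v|\leq a_{21}|u|$ in $T_{a_{21}}$, Taylor's formula gives
\begin{align*}
\nu_{21}T_{a_{21}}|v|^4&\leq-4|v|^2|u|\,u\cdot v+Ch(|v|^5+|w|^5)\\
&\leq-4|v|^5+C(|v|^4|w|+|v|^3|w|^2)+Ch(|v|^5+|w|^5).
\end{align*}
We integrate these bounds, using $M_2(F_1)\leq1$ and $|S|\leq2(1+M_2(F_2))$. For small $h$, Young's inequality bounds the left side of \eqref{fourth} by $C_0-c_0(M_5(F_1)+M_5(F_2))$, where $c_0,C_0$ do not depend on $R$. Since $M_5\geq M_4-1$, it suffices to take $c_0(R-2)>C_0$.
\end{proof}

The set $K$ contains the trivial zero $(\delta_0,\delta_0)$ of $V$. To remove it we introduce
\begin{equation}\label{defW}
W(X)=h^{-1}V(X)+\gamma(F_2)\big((\delta_0,\U)-X\big),\qquad \gamma(F)=\big(\tfrac12-M_2(F)\big)_+ .
\end{equation}
The added term will vanish at all the solutions that we construct.

We also extend $\Pi_+$ to measures on $\R^3$. Fix an orthonormal basis $(\phi_j)$ of $\cY_+$ and a function $\zeta\in C_c^\infty(0,\infty)$ with $\zeta(1)=1$, and set
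\[
\Pi_+F=\sum_j\phi_j\int\zeta(|v|)\hat\phi_j\dd F,\qquad Y(X)=(\delta_0,\ \U+2\Pi_+F_2),\qquad
\Omega_\eta=\{X\in K:\dist(F_2,\U)<\eta\}.
\]
For small $\eta$ we have $Y(X)\in K$ and $\gamma(F_2)=0$ on $\overline{\Omega}_\eta$.

\subsection{Disparate mass limit}\label{sec:limit}

We now derive the reduced equation. The statement covers both time-dependent solutions and stationary ones, which we view as constant curves.

\begin{theorem}\label{thm:limit}
Let $h_n\to0$ and $\theta_n\to\theta$ in $[0,1]$, and let the remaining parameters converge to admissible values, which are used to define $\cG$ and $Y$. Let $X_n=(F_{1,n},F_{2,n}):[\tau_n,0]\to K$ be weakly continuous solutions of
\begin{equation}\label{modified}
\partial_\tau X=(1-\theta_n)W(X)+\theta_n(Y(X)-X),
\end{equation}
extended by $X_n(\tau_n)$ for $\tau<\tau_n$. Assume that $\tau_n\to\tau_\infty\in[-\infty,0]$. If $\tau_\infty$ is finite, assume also that $F_{2,n}(\tau_n)$ converges to a measure on $\Sp$.

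Then, along a subsequence, $F_{2,n}\to g$ locally uniformly on $(-\infty,0]$. Each $g(\tau)$ is a probability measure on $\Sp$, and
\[
\partial_\tau g=(1-\theta)\,\cG(g)+\theta\,(\U+2\Pi_+g-g)\qquad\text{for }\tau>\tau_\infty.
\]
\end{theorem}

\begin{proof}
We write $F=F_{2,n}$ and omit $n$ where no confusion arises. Differential relations are understood on $[\tau_n,0]$.

\emph{Step 1: expansion.} The terms added to $h^{-1}V$ in \eqref{modified} do not increase $M_2(F_1)$. Integrating \eqref{energy} over a bounded interval $I$ therefore gives
\begin{equation}\label{cold}
(1-\theta_n)\int_IM_3(F_1)\dd\tau\leq C(1+|I|)h^2 .
\end{equation}
Let $\psi$ be a test function such that $|v||\nabla\psi|$ and all derivatives of order at most three are bounded. By Taylor's formula,
\[
\nu_{21}T_{a_{21}}\psi=-|u|u\cdot\nabla\psi(v)+\frac{a_{21}}{12}|u|\big(3u\otimes u+|u|^2I\big):\nabla^2\psi(v)+O\big(\min\{h|u|^3,h^2|u|^4\}\big).
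\]
The remainder is at most $C(h|w|^3+h^2|v|^4)$. The map $v\mapsto|v|v$ has a Lipschitz derivative and $p(F_1)=0$, so
\[
\Big|\int|v-w|(v-w)\,F_1(\mathrm{d}w)-|v|v\Big|\leq CM_2(F_1).
\]
Consequently
\begin{equation}\label{expansion}
\frac{\mathrm{d}}{\mathrm{d}\tau}\int\psi\dd F=J_n(\psi)+\cN(F;\psi)+\varepsilon_n,\qquad
J_n(\psi)=\frac{1-\theta_n}{h}\int(1-|v|)\,v\cdot\nabla\psi\dd F,
\end{equation}
where
\begin{align*}
\cN(F;\psi)=(1-\theta)\Big\{&D\int|v|\big(3v\otimes v+|v|^2I\big):\nabla^2\psi\dd F-\beta\int|v|v\dd F\cdot\int\nabla\psi\dd F\\
&+\beta\Lambda\iint T_{a_{22}}\psi\dd F\dd F+\gamma(F)\int\psi\dd(\U-F)\Big\}+\theta\int\psi\dd(\U+2\Pi_+F-F)
\end{align*}
and
\[
|\varepsilon_n|\leq C_\psi(1-\theta_n)\big(M_1(F_1)+h^{-1}M_2(F_1)+M_3(F_1)\big)+o(1).
\]
By \eqref{cold} and H\"older's inequality, $\varepsilon_n\to0$ in $L^1_{\rm loc}$. The functional $\cN(\cdot;\psi)$ is bounded and continuous on the weakly compact set $\{M_4\leq R\}$.

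\emph{Step 2: the origin.} For $\rho<1/2$ let $\chi_\rho$ be smooth, radial and nondecreasing in $|v|$, equal to $0$ for $|v|\leq\rho$ and to $1$ for $|v|\geq2\rho$. Then $J_n(\chi_\rho)\geq0$. In $T_{a_{22}}$ the point $v'$ is uniform on a sphere of radius at least $|u|/4$, so
\begin{equation}\label{cap}
|u|\;\U\{\sigma:|v'|\leq2\rho\}\leq C\rho .
\end{equation}
Let $\tilde F$ have mass $\mu$ on $\Sp$ and mass $1-\mu$ at the origin. The derivatives of $\chi_\rho$ vanish on its support, so \eqref{cap} gives
\begin{equation}\label{atom}
\begin{aligned}
\cN(\tilde F;1-\chi_\rho)&\leq C\rho-(1-\mu)\Big[(1-\theta)\big(\beta\Lambda\mu+(\tfrac12-\mu)_+\big)+\theta\Big]\\
&\leq C\rho-c\int(1-\chi_\rho)\dd\tilde F,
\end{aligned}
\end{equation}
with $c,C$ independent of $\rho$ and $\mu$.

\emph{Step 3: concentration on the sphere.} Let $\psi_0=(1-|v|^2)^2/(1+|v|^2)^2$ and $\psi_1=(|v|-1)\,v\cdot\nabla\psi_0$. Both functions are bounded and nonnegative. Their zero sets are $\Sp$ and $\{0\}\cup\Sp$, and $J_n(\psi_0)\leq0$. We claim that
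\begin{equation}\label{concentration}
\int\psi_0\dd F\to0\qquad\text{locally uniformly in }\tau.
\end{equation}
When we use Gronwall's inequality below, we start it at $\tau_n$ if $\tau_\infty$ is finite. Otherwise we start it at a fixed time, which we send to $-\infty$ after letting $n\to\infty$.

If $\theta=1$, then $\cN(F;\psi_0)=-\int\psi_0\dd F$, and \eqref{concentration} follows from \eqref{expansion} by Gronwall's inequality. Let $\theta<1$. Integrating \eqref{expansion} for $\psi_0$ shows that $\int\psi_1\dd F\to0$ in $L^1_{\rm loc}$. Inequality \eqref{atom} holds on the zero set of this continuous functional. By compactness it holds for $F$ up to an error that tends to zero in $L^1_{\rm loc}$. Since $J_n(1-\chi_\rho)\leq0$, Gronwall's inequality yields
\[
\limsup_{n\to\infty}\int(1-\chi_\rho)\dd F\leq C\rho .
\]
As $\rho$ is arbitrary and the measures are tight, $\int\psi_0\dd F\to0$ in $L^1_{\rm loc}$. By \eqref{expansion} the derivative of this nonnegative function is at most $C+\varepsilon_n$. Its value at any time is therefore controlled by its average over a short preceding interval, and \eqref{concentration} follows.

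\emph{Step 4: passage to the limit.} Integrate \eqref{expansion} for $1-\chi_\rho$ over $I$. By \eqref{concentration} and \eqref{atom},
\[
\int_IJ_n(\chi_\rho)\dd\tau\leq C\rho|I|+o(1),
\]
uniformly for $I$ in a bounded set. For $\phi\in C^\infty(\Sp)$ we have $v\cdot\nabla\hat\phi=0$, so $|J_n(\chi_\rho\hat\phi)|\leq\|\phi\|_\infty J_n(\chi_\rho)$. Hence the functions $\int\chi_\rho\hat\phi\dd F$ are equi-Lipschitz up to an error $o(1)$. With \eqref{concentration}, the Arzel\`a--Ascoli theorem gives a subsequence converging locally uniformly to a continuous curve $g$ of probability measures on $\Sp$.

Finally, take $\psi=\chi_\rho\hat\phi$ in the integrated form of \eqref{expansion}, let $n\to\infty$, and then let $\rho\to0$. The contribution of $J_n$ disappears. By \eqref{cap}, $\cN(g;\chi_\rho\hat\phi)$ converges to $\langle(1-\theta)\cG(g)+\theta(\U+2\Pi_+g-g),\phi\rangle$. This completes the proof.
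\end{proof}

\subsection{Stationary self-similar profiles}\label{sec:profile}

We regard $K$ as a compact convex subset of the Hilbert space $\cH=H^{-3}(\R^3)^2$, and denote by $\Pi_K$ the nearest point projection onto $K$. The map $V:K\to\cH$ is continuous, jointly with $\beta$. Indeed, functions in the unit ball of $H^3$ and their gradients are bounded and equicontinuous, the integrands defining $V$ grow at most linearly, and fourth moments are bounded on $K$.

The next lemma says that $V$ is an inward field, in the spirit of \cite{HB}, so that its zeros are fixed points of a map into $K$.

\begin{lemma}\label{lem:inward}
Let $h$ be small and $X\in K$. Let $Z$ be a nonnegative linear combination of $V(X)$ and of vectors $X'-X$ with $X'\in K$. Then $\Pi_K(X+Z)=X$ if and only if $Z=0$.
\end{lemma}

\begin{proof}
Suppose $\Pi_K(X+Z)=X$. Then $X$ maximizes over $K$ the functional $(Z,\cdot)_\cH$, which is integration against a pair $(\varphi_1,\varphi_2)\in(H^3)^2$. In particular $(Z,X'-X)_\cH\leq0$ for $X'\in K$. It suffices to show that $(Z,V(X))_\cH\leq0$, for then $\|Z\|^2_\cH\leq0$.

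The pairs $(\delta_z,\delta_0)$ with $z$ small satisfy both moment inequalities strictly, and their first means fill a neighborhood of $0$. So Lagrange multipliers $\xi\in\R^3$ and $\alpha_1,\alpha_2\geq0$ exist for the constraints defining $K$, and each $\alpha_j$ vanishes unless its constraint is an equality at $X$. This means that $F_1$ and $F_2$ are concentrated on the global maximum points of
\[
\Psi_1=\varphi_1-\xi\cdot v-\alpha_1|v|^2-\alpha_2h|v|^4\qquad\text{and}\qquad\Psi_2=\varphi_2-\alpha_2|v|^4,
\]
respectively. At such points $\nabla\Psi_i=0$ and $T_a\Psi_i\leq0$, so $\cA_i\Psi_i\leq0$. If $\alpha_2>0$, both measures have compact support, so all integrals below are finite. Using $\int\cA_1v\dd F_1=0$ and Lemma \ref{lem:moments}, we get
\[
(Z,V(X))_\cH\leq\alpha_1\int\cA_1|v|^2\dd F_1+\alpha_2\Big(h\int\cA_1|v|^4\dd F_1+\int\cA_2|v|^4\dd F_2\Big)\leq0 .\qedhere
\]
\end{proof}

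We use the fixed point index on compact convex sets \cite[Theorem 11.1]{Am}. It assigns an integer to a relatively open subset and a continuous map from its closure into the convex set, provided there is no fixed point on the boundary. The index is additive and invariant under homotopies without fixed points on the boundary. It equals one for a constant map with value in the open subset. It is unchanged when the convex set is replaced by a closed convex subset containing the range of the map.

For a closed subgroup $\Gamma\subset O(3)$, let $K^\Gamma$ and $\cY_+^\Gamma$ be the sets of $\Gamma$-invariant elements. The maps $W$, $Y$ and $\Pi_K$ are equivariant. For $\Omega$ open in $K$, let $\ind_\Gamma(\Omega)$ be the index of $X\mapsto\Pi_K(X+W(X))$ on $\Omega\cap K^\Gamma$. By Lemma \ref{lem:inward} the fixed points of this map are the zeros of $W$. By convexity, $\ind_\Gamma(K)=1$.

\begin{lemma}\label{lem:index}
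Let $\beta\notin\Sigma$ and let $\eta>0$ be small. For all sufficiently small $h$, the field $W$ has no zero on $\partial\Omega_\eta$, and
\[
\ind_\Gamma(\Omega_\eta)=(-1)^{\dim\cY_+^\Gamma}.
\]
\end{lemma}

\begin{proof}
On $\overline\Omega_\eta$ consider the homotopy
\[
X\mapsto\Pi_K\big(X+(1-\theta)W(X)+\theta(Y(X)-X)\big),\qquad0\leq\theta\leq1.
\]
By Lemma \ref{lem:inward} its fixed points are stationary solutions of \eqref{modified}. If there were fixed points on $\partial\Omega_\eta$ along a sequence $h_n\to0$, Theorem \ref{thm:limit} would give a solution of \eqref{homotopy} with $\dist(g,\U)=\eta$. Lemma \ref{lem:isolated} excludes this. So $\ind_\Gamma(\Omega_\eta)$ is the index of $Y$.

On $\overline\Omega_\eta\cap K^\Gamma$ the range of $Y$ lies in the convex set of pairs $(\delta_0,(1+\phi)\U)$ with $\phi\in\cY_+^\Gamma$ and $\phi\geq-1$. On this set $Y$ is the map $\phi\mapsto2\phi$. Its only fixed point is the interior point $\phi=0$, whose index is the degree of $-I$ on $\cY_+^\Gamma$.
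\end{proof}

It remains to convert zeros of $W$ into cooling profiles.

\begin{lemma}\label{lem:density}
Let $h$ be sufficiently small and let $X\in K$ satisfy $W(X)=0$. Let $G_i$ be the image of $F_i$ under $v\mapsto v-\beta hS(X)$. Then $(G_1,G_2)$ is a cooling profile.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:limit}, $M_2(F_2)\to1$ as $h\to0$, uniformly over the zeros of $W$. So $\gamma(F_2)=0$ and $V(X)=0$, which is \eqref{profile} for $(G_1,G_2)$. Testing the second equation with $v$ gives $p(F_2)=(1+\beta h)S$. Thus $p(G_1)=-\beta hS$ and $p(G_2)=S$. The total momentum vanishes because $n_2m_2=\beta h\,n_1m_1$.

We show that $G=G_i$ has a density. Write its equation as $\nabla\cdot(vG)=Q^+-\nu G$, where
\[
\nu(v)=\sum_j\nu_{ij}\int|v-w|\,G_j(\mathrm{d}w).
\]
We have $\nu>0$ everywhere, since $G_1$ and $G_2$ are not the same Dirac mass. The gain term $Q^+$ has the same mass as $\nu G$ and is a mixture of uniform measures on spheres of positive radius. It therefore has no atom at $0$, and its image under $v\mapsto\hat v$ is absolutely continuous.

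Test the equation with $\chi_\rho\hat\phi$, where $\phi\geq0$. Since $v\cdot\nabla(\chi_\rho\hat\phi)\geq0$, letting $\rho\to0$ gives $\int\hat\phi\dd Q^+\leq\int_{v\neq0}\hat\phi\,\nu\dd G$. The total masses are equal, so equality holds and $G(\{0\})=0$. Hence the image of $G$ under $v\mapsto\hat v$ is absolutely continuous.

Let $G^s$ be the image of $G$ under $v\mapsto e^sv$. By Fubini's theorem in polar coordinates, $\epsilon^{-1}\int_0^\epsilon G^s\dd s$ is absolutely continuous on $\R^3$. These averages converge to $G$ in total variation, because $\|G^s-G\|_{TV}\leq s\|\nabla\cdot(vG)\|_{TV}$. So $G\in L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $\ind_{O(3)}(K)=1$, the field $W$ has a radial zero. For this zero $S=0$, and Lemma \ref{lem:density} gives (1).

Since $\beta>\beta_c$, we have $\lambda_1>0$. Let $L$ be the largest $\ell$ with $\lambda_\ell>0$. Let $\Gamma_1$ be the group of orthogonal maps fixing the vector $(0,0,1)$. Let $\Gamma_2\subset\Gamma_1$ be generated by the rotation of angle $2\pi/L$ and the reflection $v_2\mapsto-v_2$. The standard basis of spherical harmonics shows that
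\[
\dim\cY_\ell^{\Gamma_1}=1,\qquad\dim\cY_\ell^{\Gamma_2}=1+\lfloor\ell/L\rfloor .
\]
Hence $\dim\cY_+^{\Gamma_2}=\dim\cY_+^{\Gamma_1}+1$, and one of these two dimensions is odd. For the corresponding group, Lemma \ref{lem:index} gives $\ind_\Gamma(\Omega_\eta)=-1$, whereas $\ind_\Gamma(K)=1$. So $W$ has a zero outside $\overline\Omega_\eta$, and Lemma \ref{lem:density} turns it into a cooling profile.

By Theorem \ref{thm:limit}, every limit point $g$ of $G_2$ as $h\to0$ is a measure on $\Sp$ with $\dist(g,\U)\geq\eta$. Averaging over rotations is the orthogonal projection of $H^{-3}$ onto the radial distributions, and it sends $g$ to $\U$. So $g$ is at distance at least $\eta$ from every radial measure, and (2) holds with $\eta_0=\eta/2$.

All restrictions on $h$ came from Lemma \ref{lem:moments}, whose constants are locally uniform, and from Theorem \ref{thm:limit}, which allows the other parameters to vary along the sequence. This gives the last assertion.
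\end{proof}

\subsection{Large time behavior of the drift}\label{sec:drift}

We finally combine Theorems \ref{thm:ancient} and \ref{thm:limit}.

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem:integrals}, Theorem \ref{thm:ancient} applies. Take $\eta$, $\beta_\pm$ and $p_*$ from that theorem, with $\eta$ so small that $\gamma(F_2)=0$ on $\overline\Omega_\eta$. By \eqref{eigen}, $p_*$ is comparable to $\sqrt{\beta-\beta_c}$. We use the same $R$ for all $\beta\in[\beta_-,\beta_+]$, and let $\Gamma=\Gamma_1$.

(1) For $\beta\in[\beta_-,\beta_+]$, no stationary solution of \eqref{reduced} has $\dist(g,\U)=\eta$. By Theorem \ref{thm:limit}, for small $h$ the field $W$ has no zero on $\partial\Omega_\eta$ for any such $\beta$. So $\ind_\Gamma(\Omega_\eta)$ does not depend on $\beta$.

At $\beta=\beta_-$ we have $\cY_+=\{0\}$, and $\U$ is the only stationary solution of \eqref{reduced} within distance $\eta$. For any fixed small $\eta'$ and small $h$, all zeros of $W$ in $\Omega_\eta$ therefore lie in $\Omega_{\eta'}$. Lemma \ref{lem:index} then gives $\ind_\Gamma(\Omega_\eta)=1$.

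For $\beta\in(\beta_c,\beta_+)$ we have $\cY_+=\cY_1$, so $\ind_\Gamma(\Omega_{\eta'})=-1$ for small $\eta'$ and $h$. Hence $W$ has an axially symmetric zero in $\Omega_\eta\setminus\overline\Omega_{\eta'}$, which gives a cooling profile by Lemma \ref{lem:density}. As $h\to0$, every limit point of its heavy component is a stationary solution $g\neq\U$ of \eqref{reduced} with $\dist(g,\U)\leq\eta$. Thus $\frac34p_*\leq|p(g)|\leq\frac54p_*$. Since $\int v\,(G_2-G_1)\dd v=p(F_2)$, assertion (1) follows. We let $g_*$ be one of these limit points.

(2) Let $X(\tau)$, $\tau\geq0$, be the solution of \eqref{slow} associated with $(f_1,f_2)$. The assumptions give $X(0)\in K$. The moments of $X$ are $C^1$ in time, so the strict inequalities of Lemma \ref{lem:moments} keep $X(\tau)$ in $K$. Consider the relatively open set
\[
\mathcal O=\big\{X\in\Omega_\eta:\ p_*/2<|p(F_2)|<2p_*\big\}.
\]
It contains $X(0)$ when $\delta$ is small, and $W=h^{-1}V$ on its closure. By \eqref{frame} it suffices to show that $X$ never leaves $\mathcal O$.

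Suppose that no choice of $h_0$ and $\delta$ ensures this. Then there are $h_n\to0$ and solutions $X_n$ that leave $\mathcal O$, whose heavy components at the initial time converge to $g_*$. Shift time so that the first exit occurs at $\tau=0$, and call the initial time $\tau_n$. After passing to a subsequence, Theorem \ref{thm:limit} with $\theta_n=0$ gives a limit $g$ that solves \eqref{reduced} for $\tau>\tau_\infty$. If $\tau_\infty$ is finite, then $g=g_*$ for $\tau\leq\tau_\infty$. Since $g_*$ is stationary, in either case $g$ solves \eqref{reduced} on all of $(-\infty,0]$. It satisfies
\[
\dist(g,\U)\leq\eta,\qquad p_*/2\leq|p(g)|\leq2p_*,
\]
and one of these three inequalities is an equality at $\tau=0$. Each possibility contradicts Theorem \ref{thm:ancient}(2). The proof of Theorem \ref{thm2} is complete.
\end{proof}

\end{document}
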